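# Near-Optimal Detection of Connected Clusters in Arbitrary Networks via Best Linear Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the model $Y=\theta+Z$, whose coordinates are the $n$ vertices of a known graph. The mean $\theta$ is either zero or elevated on an unknown connected set of $k$ vertices, and $Z$ is Gaussian noise. Efficient tests that approach the minimax detection boundary have been known only for special graphs. We construct one for every graph, by scanning a computed list of nonnegative linear projections. For each $\epsilon>0$, the test runs in polynomial time and detects every cluster whose amplitude exceeds the minimax level by a factor $O(k^{\epsilon}\log n)$. In quasi-polynomial time the factor is $O(\log^3 n)$. The test needs neither the size nor the location of the cluster. Connected cluster detection therefore has no polynomial statistical-computational gap, and the same holds for paths in any acyclic network. An example shows that the usual scan statistic can miss the boundary by a power of $k$, even when it is computed exactly.

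*KEY WORDS*: Anomaly detection; Combinatorial testing; Minimax lower bound; Scan statistic; Statistical-computational gap.

## 1 INTRODUCTION

### 1.1 A Motivating Example from Network Data

A gene expression study yields one z-score per gene, and an interaction network records which genes act together. A disease may shift the scores of a connected group of genes, each by too little to be noticed alone (Ideker et al., 2002). Spatial surveillance poses the same problem when an outbreak covers a contiguous region of unknown shape (Patil and Taillie, 2004).

The standard tool is the scan statistic, the largest standardized sum over connected sets. It is NP-hard to compute in general, and much of the methodological literature aims to approximate it. Real networks have hubs, bottlenecks and regions of very different density. On such graphs it is unclear how weak a detectable cluster can be, and whether a fast procedure can reach that limit.

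### 1.2 A Connected Cluster Model

Let $G=(V,E)$ be a known graph with $n\ge4$ vertices. We observe
$$Y=\theta+Z\in\mathbb R^V,\qquad Z\sim N(0,I).$$
For a family $\mathcal C$ of vertex sets, we test $\theta=0$ against $\theta=\mu\mathbf 1_S$ with $S\in\mathcal C$ unknown. The minimax risk and the critical amplitude are
$$R(\mathcal C,\mu)=\inf_\psi\Big\{P_0(\psi=1)+\max_{S\in\mathcal C}P_{\mu\mathbf 1_S}(\psi=0)\Big\},\qquad \mu^*(\mathcal C)=\inf\{\mu>0:R(\mathcal C,\mu)\le1/2\},$$
where the infimum in $R$ is over all tests, efficient or not.

Let $\mathcal C_k$ be the family of connected sets of $k\ge2$ vertices, and let $\mathcal C(o,k)$ consist of those containing the vertex $o$. Only nonempty families are considered. Since $\mathcal C(o,k)\subset\mathcal C_k$, we have $\mu^*(\mathcal C(o,k))\le\mu^*(\mathcal C_k)$. Our question is whether a polynomial-time test can approach $\mu^*(\mathcal C_k)$ on every graph.

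### 1.3 Related Problems and Earlier Work

Arias-Castro et al. (2008) studied the detection of a path in a lattice or a binary tree. On the two-dimensional lattice with a known starting point, they showed that one weighted average is nearly optimal. Chatterjee and Zeitouni (2018) treated an unknown starting point. Arias-Castro et al. (2011) established the optimality of the scan statistic for geometric classes of clusters. Addario-Berry et al. (2010) posed the problem for general families and gave bounds that match in a number of examples.

The efficient procedures closest to ours are:

- percolation-based tests on lattices (Arias-Castro and Grimmett, 2013);
- a relaxed scan for clusters with a small boundary (Sharpnack et al., 2013);
- semidefinite relaxations of connectivity (Qian and Saligrama, 2014; Aksoylar et al., 2017);
- fixed-parameter approximations of the scan statistic (Cadena et al., 2019).

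Where these come with matching lower bounds, the bounds concern particular graphs or clusters of a restricted shape. To our knowledge, no efficient test was known to come within a factor $n^\epsilon$ of $\mu^*(\mathcal C_k)$ on every graph.

Such a test does not exist for all natural families. Submatrix detection has a polynomial gap under the planted clique hypothesis (Ma and Wu, 2015). Which structures have a gap is an active question (Elimelech and Huleihel, 2025; Choi et al., 2026).

Our starting point is the best linear projection of Ma, Cai and Li (2019), who used it to order the columns of a noisy permuted monotone matrix. They observed that every nonnegative weight vector respects the coordinatewise order. One may therefore choose the weights that separate best, and these turn out to be nonnegative. Here the order is inclusion of sets, so a projection designed for one piece of a cluster also detects the whole cluster.

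We also borrow from approximation algorithms. Unfolding a dynamic program along chains of ancestors, resampling it from the top down, and the induction in Lemma 3 follow Garg et al. (2000), Bateni et al. (2009), Li et al. (2024) and Bamas et al. (2025). The trade-off between depth and running time is that of Charikar et al. (1999). The update in Algorithm 1 is the approachability step of Blackwell (1956).

### 1.4 Main Contributions and Organization

For every graph and every integer $h\ge1$, we construct one test, computable in $n^{O(h)}$ operations, with type I error at most $1/n$. For all $o$ and $k$, it detects every $S\in\mathcal C(o,k)$ with probability at least $1-1/n$, provided that
$$\mu\ \ge\ C\,h^2k^{4/h}\log n\cdot\mu^*(\mathcal C(o,k)).\tag{1.1}$$
The benchmark on the right belongs to a statistician who knows $k$, knows one vertex of the cluster, and has unlimited computing power. Taking $h=\lceil4/\epsilon\rceil$ or $h=\lceil\log n\rceil$ gives the two statements in the abstract.

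The proof rests on a dichotomy. An algorithm searches for projections that give every cluster a large score. If the search fails, its record yields a prior under which no test succeeds.

Section 2 describes the method. Section 3 applies it to paths, and Section 4 to connected sets. Section 5 gives the lower bounds, Section 6 an example, and Section 7 a discussion. Proofs are in Section 8.

### 1.5 Notation and Definitions

We write $\|\cdot\|$ for the Euclidean norm, $x\cdot y$ for the inner product, and $e_v$ for a coordinate vector. Inequalities between vectors are coordinatewise. The letters $C$ and $c_0$ denote positive absolute constants whose values may change. Running times count arithmetic operations on real numbers, including square roots.

## 2 DETECTION VIA BEST LINEAR PROJECTIONS

### 2.1 Linear Projection

For a unit vector $w$, the score $w\cdot Y$ has law $N(w\cdot\theta,1)$. The best single projection for a family maximizes the smallest mean score.

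**Proposition 1.** *Let $m$ be the point of least norm in the convex hull of $\{\mathbf 1_S:S\in\mathcal C\}$, where the sets are nonempty. Then*
$$\max_{\|w\|=1}\min_{S\in\mathcal C}w\cdot\mathbf 1_S=\|m\|,$$
*and the maximum is attained at the nonnegative vector $w=m/\|m\|$.*

The point $m$ is the mean of $\mathbf 1_S$ under a prior, and $\|m\|^2=\mathbb E|S\cap S'|$ for independent draws $S,S'$. So either one projection works, or some prior has a small mean overlap.

A small mean overlap does not make detection hard. For $q$ disjoint sets of size $k$ we have $\|m\|^2=k/q$, yet scanning the sets gives a mean score $\mu\sqrt k$. We therefore compute projections for pieces of the cluster, conditionally on partial information about where the pieces lie.

### 2.2 Recursive Descriptions

**Definition 1 (Scheme).** A scheme consists of:

- integers $a\ge2$ and $H\ge1$;
- a finite set of *labels*, each label $A$ having an integer *size* $\ell(A)\ge0$;
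- a *root label* of size $K\ge1$;
- *rules* $A\to(B_1,\dots,B_a)$ with $\ell(A)=\sum_i\ell(B_i)$;
- a set of *terminal* labels, each of which either has size 0 and carries the zero vector, or has size 1 and carries a coordinate vector.

A *parse* $P$ labels the nodes of the complete $a$-ary tree of depth $H$. The root gets the root label, each internal node forms a rule with its children, and each leaf gets a terminal label. The *signal* $\theta(P)$ is the sum of the vectors at the leaves.

Let $N$ be an upper bound on $n$, on $a^H$, and on the numbers of labels and rules. Fix $1\le h\le H$ and put
$$d_j=\lfloor jH/h\rfloor\quad(0\le j\le h),\qquad b=a^{\lceil H/h\rceil},\qquad M=N^{h+2}.$$

**Definition 2 (Cell).** A cell $\nu$ of order $j$ is a node $p$ of depth $d_j$, together with a label for each of the nodes of depths $d_0,\dots,d_j$ on the path from the root to $p$. The first of these is the root label. The size $\ell_\nu$ is the size of the label at $p$. A *child* of $\nu$ is a cell of order $j+1$ whose node lies below $p$ and whose labels extend those of $\nu$.

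We write $\nu\in P$ if the parse $P$ carries the labels of $\nu$. In that case $\theta_\nu(P)$ denotes the sum of the leaf vectors below $p$. It is a nonnegative integer vector whose entries sum to $\ell_\nu$.

There are at most $M$ cells. Every cell of positive order has exactly one parent, and a parse contains at most $b$ children of any cell.

### 2.3 The Proposed Test

**Algorithm 1.** The input is a scheme, the integer $h$, and a target $t\ge1$. Put
$$t_\nu=\min\{t,\sqrt{\ell_\nu}\},\qquad T=128(h+1)K^2M.$$
Start with $s_\nu=0\in\mathbb R^V$ and $c_\nu=0$ for every cell. Repeat the following $T$ times.

1. Set $r_\nu=(\|s_\nu\|-t_\nu c_\nu)_+$. Set $w_\nu=s_\nu/\|s_\nu\|$ if $r_\nu>0$, and $w_\nu=0$ otherwise.
2. Find a parse $P$ that minimizes
$$F(P)=\sum_{\nu\in P}r_\nu\big(w_\nu\cdot\theta_\nu(P)-t_\nu\big).$$
3. If $F(P)>0$, stop and return the list $\{w_\nu:r_\nu>0\}$. Otherwise store $P$, and for each $\nu\in P$ add $\theta_\nu(P)$ to $s_\nu$ and $1$ to $c_\nu$.

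If no list is returned, the run *fails*.

As in Proposition 1, the projection $w_\nu$ points along a mixture of signals, here the average $s_\nu/c_\nu$ of the pieces seen in the cell. Step 2 looks for a parse that the current projections miss.

**Definition 3.** Run Algorithm 1 for $t=1,2,4,\dots$. The *projection gap* $\Gamma$ is the first $t$ at which it fails. The *list* of the scheme is the output for $t=\Gamma/2$, and is empty if $\Gamma=1$.

**Proposition 2.** *Suppose that some parse has a signal with entries in $\{0,1\}$. Then $\Gamma$ and the list can be computed in $N^{O(h)}$ operations. The list consists of at most $M$ nonnegative unit vectors. If $\Gamma>1$, then for every parse $P$ with such a signal, some $w$ in the list satisfies $w\cdot\theta(P)>\Gamma/2$.*

Given several schemes, let $\mathcal W$ be the union of their lists and the $n$ coordinate vectors. Our test is
$$\psi=\mathbf 1\Big\{\max_{w\in\mathcal W}w\cdot Y\ge\zeta\Big\},\qquad\zeta=\sqrt{2\log(n|\mathcal W|)}.\tag{2.1}$$
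The set $\mathcal W$ does not depend on the data. If the chosen $h$ exceeds the depth $H$ of a scheme, we use $H$ in its place for that scheme.

## 3 A TRAIL MODEL

We first take $G$ to be a directed acyclic graph, a setting that includes the oriented lattices and trees of Arias-Castro et al. (2008). Let $\mathcal P(o,o',k)$ be the family of vertex sets of directed paths from $o$ to $o'$ with $k\ge2$ vertices.

Take $a=2$ and $H=\lceil\log_2k\rceil$. The labels are the triples $(u,v,\ell)$ with $u,v\in V$ and size $0\le\ell<k$. The root label is $(o,o',k-1)$, and the rules are
$$(u,v,\ell_1+\ell_2)\to\big((u,x,\ell_1),(x,v,\ell_2)\big),\qquad x\in V.$$
The terminal labels are $(u,u,0)$ and, for each arc $uv$, the label $(u,v,1)$ carrying $e_v$. We may take $N=n^5$, and $b\le4k^{1/h}$.

**Definition 4.** A scheme is *exact* for a family $\mathcal C$ of sets with a common vertex $o$ if the signals of its parses are precisely the vectors $\mathbf 1_{S\setminus\{o\}}$, $S\in\mathcal C$.

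The scheme above is exact for $\mathcal P(o,o',k)$. The leaves of a parse spell out a walk, which is a path because $G$ is acyclic. Conversely, repeated halving turns any path into a parse. Write $\Gamma(o,o',k)$ for the projection gap, and let $\psi$ be the test (2.1) built from all triples $(o,o',k)$.

**Theorem 1 (Detection, Trails).** *The test $\psi$ can be computed in $n^{O(h)}$ operations, and $P_0(\psi=1)\le1/n$. Moreover, $P_\theta(\psi=0)\le1/n$ whenever $\theta\ge\mu\mathbf 1_S$ for some $S\in\mathcal P(o,o',k)$ and*
$$\mu\ge C\sqrt{h\log n}\,/\,\Gamma(o,o',k).$$

## 4 A GENERAL CLUSTER MODEL

Now let $G$ be any undirected graph. A small scheme cannot keep track of which vertices have been used, so we allow a parse to use a vertex more than once.

For $\mathcal C(o,k)$, take $a=4$ and $H=\lceil\log_{3/2}k\rceil+1$. Keep the labels of Section 3, with root label $(o,o,k-1)$. The terminal labels are $(u,u,0)$ and, for adjacent $u,v$, the label $(u,v,1)$ carrying $e_v$. The rules are
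$$(u,v,\ell_1+\ell_2+\ell_3+\ell_4)\to\big((u,x,\ell_1),(x,v,\ell_2),(x,y,\ell_3),(y,y,\ell_4)\big),\qquad x,y\in V.\tag{4.1}$$
Since $4^H\le16k^4$, we may take $N=n^8$, and $b\le64k^{4/h}$.

**Proposition 3.** *(i) For every parse $P$, the set $\{o\}\cup\operatorname{supp}\theta(P)$ is connected.*

*(ii) For every $S\in\mathcal C(o,k)$, some parse has signal $\mathbf 1_{S\setminus\{o\}}$.*

Write $\Gamma(o,k)$ for the projection gap, and let $\psi$ be the test (2.1) built from all pairs $(o,k)$.

**Theorem 2 (Detection, General).** *The test $\psi$ can be computed in $n^{O(h)}$ operations, and $P_0(\psi=1)\le1/n$. Moreover, $P_\theta(\psi=0)\le1/n$ whenever $\theta\ge\mu\mathbf 1_S$ for some $S\in\mathcal C(o,k)$ and*
$$\mu\ge C\sqrt{h\log n}\,/\,\Gamma(o,k).$$

**Remark 1.** Theorems 1 and 2 use only the bound $P(w\cdot Z\ge x)\le e^{-x^2/2}$ for unit vectors $w$ and $x\ge 0$. They therefore also hold for dependent sub-Gaussian noise.

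## 5 MINIMAX LOWER BOUNDS AND OPTIMALITY

The projection gap also limits the power of every other test.

**Theorem 3.** *If a scheme is exact for $\mathcal C$, then*
$$\mu^*(\mathcal C)\ge\frac{c_0}{h\,b\,\Gamma\sqrt{h\log N}}.$$

The cluster scheme is not exact, since the support of a parse can have far fewer than $k$ vertices. The same bound nevertheless holds. This is the purpose of the cap $\sqrt{\ell_\nu}$ in the definition of $t_\nu$.

**Theorem 4.** *For every graph and all $o,k$,*
$$\mu^*(\mathcal C(o,k))\ge\frac{c_0}{h^{3/2}\,k^{4/h}\,\Gamma(o,k)\sqrt{\log n}}.$$

Combining the upper and lower bounds eliminates $\Gamma$.

**Corollary 1 (Optimality).** *The test of Theorem 2 has both errors at most $1/n$ under condition (1.1). In particular, this holds over $\mathcal C_k$ as soon as*
$$\mu\ge Ch^2k^{4/h}\log n\cdot\mu^*(\mathcal C_k).$$
*The test of Theorem 1 has both errors at most $1/n$ over any union $\mathcal P$ of families $\mathcal P(o,o',k)$ with the same $k$, as soon as*
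$$\mu\ge Ch^2k^{1/h}\log n\cdot\mu^*(\mathcal P).$$

The algorithm also computes the detection boundary: $1/\min_o\Gamma(o,k)$ approximates $\mu^*(\mathcal C_k)$ within the factor in (1.1).

## 6 AN EXAMPLE

Let $k=q^3$ for an integer $q\ge2$. The *comb* has vertices $(i,j)$ with $1\le i\le3k$ and $0\le j<3k$. Its spine is the path formed by the vertices $(i,0)$. Its $i$th tooth is the path $(i,0),(i,1),\dots,(i,3k-1)$. There are no other edges.

**Proposition 4.** *On the comb,*
$$\tfrac12k^{-1/3}\le\mu^*(\mathcal C_k)\le Ck^{-1/3}\sqrt{\log k}.$$
*For $\mu\le1/10$, every test that depends on $Y$ only through $\max_{S\in\mathcal C_k}\mathbf 1_S\cdot Y$ has risk tending to one as $k\to\infty$.*

The sum of all observations has mean $\mu k$ and standard deviation $3k$, so it is also powerless when $\mu\to0$. Both standard tests thus miss the boundary by a factor $k^{1/3-o(1)}$ on a tree of maximum degree three. Computing the scan statistic over $\mathcal C_k$ more accurately would not answer the question of Section 1.2.

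## 7 DISCUSSION

Our results identify the polynomial order of the detection boundary on every graph and attain it efficiently. They do not give constants or exact logarithmic factors, and so they do not replace the sharper results known for lattices. The degree of the polynomial running time is large, and we make no claim about practical performance.

It remains open whether a polylogarithmic factor can be achieved in polynomial rather than quasi-polynomial time. The obstacle is that a cell records its whole chain of ancestors, as in the algorithms for directed Steiner trees cited in Section 1.3.

Theorem 3 and Proposition 2 apply to any family with an exact scheme, that is, with a balanced dynamic program. It would be interesting to know whether an efficient algorithm for linear optimization over the family is enough. Count data with small baseline rates are another open case, because linear scores then have heavier tails.

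## 8 PROOFS OF THE MAIN THEOREMS

### 8.1 Upper Bounds

**Proof of Proposition 1.** Optimality of $m$ gives $m\cdot(\mathbf 1_S-m)\ge0$ for all $S\in\mathcal C$, so $w=m/\|m\|$ scores at least $\|m\|$. For any unit vector $w$, we have $\min_Sw\cdot\mathbf 1_S\le w\cdot m\le\|m\|$. ∎

**Proof of Proposition 2.** Suppose that a list is returned at target $t$, so that $F(P)>0$ for every parse. Let $\theta(P)$ have entries in $\{0,1\}$. Some $\nu\in P$ has $r_\nu>0$ and $w_\nu\cdot\theta_\nu(P)>t_\nu$.

Since $0\le\theta_\nu(P)\le\theta(P)$, the vector $\theta_\nu(P)$ is the indicator of $\ell_\nu$ vertices. Hence $w_\nu\cdot\theta_\nu(P)\le\sqrt{\ell_\nu}$, which forces $t_\nu=t$. As $w_\nu\ge0$,
$$w_\nu\cdot\theta(P)\ge w_\nu\cdot\theta_\nu(P)>t.$$
This proves the last claim. It also shows that $t<\sqrt K$, so only $O(\log N)$ targets are tried.

For the running time, write $F(P)=\sum_{\nu\in P}f(\nu)$. For a cell of order less than $h$, put $f(\nu)=-r_\nu t_\nu$. For a cell of order $h$, add to this the inner product of its terminal vector with $\sum r_{\nu'}w_{\nu'}$, where the sum runs over $\nu$ and its ancestors.

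The least total cost of the cells at or below a node depends only on the node, its label, and the labels of its ancestors at the depths $d_j$. There are $N^{O(h)}$ such states. The value of each follows from those of its children by trying all rules. Step 2 thus takes $N^{O(h)}$ operations, and $T=N^{O(h)}$. ∎

**Proof of Theorems 1 and 2.** There are at most $n^3$ schemes. Each has a parse with a $\{0,1\}$ signal, by exactness or by Proposition 3(ii). Proposition 2 gives the running time and $|\mathcal W|\le n^{O(h)}$, so $\zeta\le C\sqrt{h\log n}$. A union bound gives
$$P_0(\psi=1)\le|\mathcal W|e^{-\zeta^2/2}=1/n.$$

Under the alternative, some nonnegative $w\in\mathcal W$ has $w\cdot\mathbf 1_S\ge\Gamma/2$. This follows from Proposition 2 if $\Gamma>1$, and we take $w=e_o$ if $\Gamma=1$. Then $w\cdot\theta\ge\mu\Gamma/2\ge2\zeta$ when the constant in the theorem is large enough. Therefore $P_\theta(\psi=0)\le P(w\cdot Z<-\zeta)\le1/n$. ∎

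**Proof of Proposition 3.** (i) For a node with label $(u,v,\ell)$, consider the set consisting of $u$ and the support of the leaf vectors below the node. We claim that it is connected and contains $v$. This is clear at the leaves. In (4.1), the four sets of the children contain $\{u,x\}$, $\{x,v\}$, $\{x,y\}$ and $\{y\}$, respectively. Their union is therefore connected, contains $v$, and equals the set of the parent.

(ii) We use a standard fact: a tree with $\ell\ge2$ edges is the union of two subtrees that share exactly one vertex $y$ and have at most $2\ell/3$ edges each. To see this, root the tree and take a lowest vertex $y$ with at least $\ell/3$ edges below it. Each branch below $y$ has at most $\lceil\ell/3\rceil$ edges. If one has exactly that many, take it as the first subtree. Otherwise, add branches until the total first reaches $\lceil\ell/3\rceil$. In both cases the first subtree has between $\ell/3$ and $2\ell/3$ edges.

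Now give a subtree $D$ of $G$, with $\ell$ edges and marked vertices $u,v$, the label $(u,v,\ell)$. We decompose it by (4.1) so that the vectors $\mathbf 1_{V(D)\setminus\{u\}}$ of the four parts add up to that of $D$.

- Suppose $\ell\ge2$, and split $D$ at $y$ into $D_1\ni u$ and $D_2$. If $v\in D_2$, take $x=y$ and the parts $D_1,D_2,\{y\},\{y\}$.
- If instead $v\notin D_2$, let $x$ be the common vertex of the three paths between $u$, $v$ and $y$. Split $D_1$ into three subtrees that meet only at $x$ and contain $u$, $v$ and $y$, respectively. These and $D_2$ are the four parts.
- If $D$ is an edge $uv$ with $u\ne v$, take $x=y=v$ and make $D$ the first part. If $D$ is an edge $uy$ and $v=u$, take $x=u$ and make $D$ the third part. The other parts are single vertices.
- If $\ell=0$, take four copies of $D$.

Start from a spanning tree of $S$ with $u=v=o$. After $\lceil\log_{3/2}k\rceil$ levels, all sizes are at most one. After one more level, all labels are terminal. ∎

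### 8.2 A Prior Built from a Failed Run

We use the usual second moment bound (Arias-Castro et al., 2008; Addario-Berry et al., 2010, Section 3).

**Lemma 1.** *If $S,S'$ are independent draws from a prior on $\mathcal C$ and $\mathbb Ee^{\mu^2|S\cap S'|}<2$, then $R(\mathcal C,\mu)>1/2$.*

Indeed, the likelihood ratio $L$ of the mixture satisfies $\mathbb E_0L^2=\mathbb Ee^{\mu^2|S\cap S'|}$, and $R\ge1-\frac12(\mathbb E_0L^2-1)^{1/2}$.

Fix the failed run at $t=\Gamma$, with its $T$ stored parses and its final values $s_\nu,c_\nu$. From now on we consider only cells with $c_\nu>0$. Call a cell *bad* if $\|s_\nu\|>2t_\nu c_\nu$.

**Lemma 2.** *We have $\sum_{\nu\text{ bad}}c_\nu\le T/8$.*

*Proof.* The number $r_\nu$ is the distance from $s_\nu$ to the centered ball of radius $t_\nu c_\nu$, and $s_\nu-r_\nu w_\nu$ lies in that ball. Hence $s_\nu-r_\nu w_\nu+t_\nu w_\nu$ lies in the ball of radius $t_\nu(c_\nu+1)$. When a parse $P\ni\nu$ is stored, the new value $r'_\nu$ therefore satisfies
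$$r_\nu'^2\le\|r_\nu w_\nu+\theta_\nu(P)-t_\nu w_\nu\|^2=r_\nu^2+2r_\nu\big(w_\nu\cdot\theta_\nu(P)-t_\nu\big)+\|\theta_\nu(P)-t_\nu w_\nu\|^2.$$
By nonnegativity, the last term is at most $\ell_\nu^2+\ell_\nu\le2K\ell_\nu$.

The sizes of the cells of each order in $P$ add up to $K$, and $F(P)\le0$. Thus $\sum_\nu r_\nu^2$ increases by at most $2(h+1)K^2$ in each step.

A bad cell has $\ell_\nu\ge1$, so $t_\nu\ge1$ and $c_\nu<r_\nu$. By the Cauchy–Schwarz inequality,
$$\sum_{\nu\text{ bad}}c_\nu\le\sum_\nu r_\nu\le\sqrt{2(h+1)K^2TM}=T/8.\qquad∎$$

Build a random parse $\tilde P$ from the top down, starting with the root cell. For each cell $\nu$ of order $j<h$ that has been reached, choose uniformly one of the $c_\nu$ stored parses containing $\nu$, counted with multiplicity. Copy its labels below the node of $\nu$, down to depth $d_{j+1}$. The choices for different cells are independent.

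Every node and its children lie in one copied block, so $\tilde P$ is a parse. Given that $\nu$ is reached, a child $\nu'$ is reached with probability $c_{\nu'}/c_\nu$. Hence $P(\nu\in\tilde P)=c_\nu/T$, and Lemma 2 gives
$$P(\tilde P\text{ contains no bad cell})\ge7/8.\tag{8.1}$$

We now discard whatever lies below a bad cell. Define $\xi_\nu$ recursively:

- $\xi_\nu=0$ if $\nu$ is bad;
- otherwise, if $\nu$ has order $h$, then $\xi_\nu$ is its terminal vector;
- otherwise, $\xi_\nu$ is the sum of $\xi_{\nu'}$ over the chosen children, and these summands are independent given the choice.

Let $\xi$ be the vector at the root cell. It equals $\theta(\tilde P)$ on the event in (8.1).

Put $m_\nu=\mathbb E\xi_\nu$ for the process started at $\nu$. Since $s_\nu$ is the sum of $s_{\nu'}$ over all children of $\nu$, induction gives $0\le m_\nu\le s_\nu/c_\nu$. Bad cells have $m_\nu=0$. Consequently, for every cell,
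$$\|m_\nu\|\le2\min\{t,\sqrt{\ell_\nu}\}.\tag{8.2}$$

**Lemma 3.** *Let $z\ge0$ and $B>0$ satisfy $z\cdot m_\nu\le B$ for every cell. Then, for $0\le\lambda\le1/(4hbB)$,*
$$\mathbb Ee^{\lambda z\cdot\xi}\le e^{2\lambda B}.$$

*Proof.* Put $\gamma_j=(1+1/(2h))^{h-j}<2$. We show by downward induction that cells of order $j$ satisfy
$$\mathbb Ee^{\lambda z\cdot\xi_\nu}\le e^{\gamma_j\lambda z\cdot m_\nu}.$$
This is clear if $\nu$ is bad or has order $h$, because $\xi_\nu$ is then deterministic.

Otherwise, condition on the chosen children $\nu_1,\nu_2,\dots$, of which there are at most $b$. The induction hypothesis bounds the left side by $\mathbb Ee^U$, where
$$U=\gamma_{j+1}\lambda\sum_iz\cdot m_{\nu_i}\in[0,1/(2h)].$$
On this interval, $e^U\le1+(1+1/(2h))U$. Since $\mathbb EU=\gamma_{j+1}\lambda z\cdot m_\nu$, the claim follows. ∎

The next lemma applies Lemma 3 twice. The first application controls the projections of a sample on the cell means. The second controls its overlap with an independent sample.

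**Lemma 4.** *Let $X$ be the sum of $J$ independent copies of $\xi$, where $1\le J\le240hb$, and let $o$ be a fixed vertex. Suppose that, on an event of probability at least $5/8$, one can choose $S\in\mathcal C$ with $\mathbf 1_S\le e_o+X$. Then*
$$\mu^*(\mathcal C)\ge\frac{c_0}{h\,b\,t\sqrt{h\log N}}.$$

*Proof.* Put $B_1=8Jt^2+16hbt^2\log(8M)$. By (8.2), $m_\nu\cdot m_{\nu'}\le4t^2$ for all pairs of cells. Apply Lemma 3 with $z=m_\nu$, $B=4t^2$ and $\lambda=1/(16hbt^2)$. This gives
$$P(m_\nu\cdot X>B_1)\le e^{-\lambda(B_1-8Jt^2)}=\frac1{8M}.$$
So the event $\mathcal E=\{\max_\nu m_\nu\cdot X\le B_1\}$ has probability at least $7/8$. Its intersection with the event in the statement has probability at least $1/2$. Our prior is the law of $S$ conditional on this intersection.

Let $\mu^2\le1/\{15(J\vee hb)B_1\}$, and let primes denote an independent copy of the construction. On $\mathcal E'$, Lemma 3 applies with $z=X'$, $B=B_1$ and $\lambda=\mu^2$. It gives
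$$\mathbb E\big[e^{\mu^2X\cdot X'}\mid X'\big]\le e^{2J\mu^2B_1}.$$
We also have $|S\cap S'|\le1+X\cdot X'$. Hence, under the prior,
$$\mathbb Ee^{\mu^2|S\cap S'|}-1\le4\,\mathbb E\Big[\big(e^{\mu^2(1+X\cdot X')}-1\big)\mathbf 1_{\mathcal E'}\Big]\le4\big(e^{3J\mu^2B_1}-1\big)\le4(e^{1/5}-1)<1.$$
Lemma 1 now applies. Finally, $(J\vee hb)B_1\le Ch^2b^2t^2\cdot h\log N$. ∎

### 8.3 Lower Bounds and Optimality

**Proof of Theorem 3.** Take $J=1$. On the event in (8.1), exactness gives $\xi=\mathbf 1_{S\setminus\{o\}}$ for some $S\in\mathcal C$. Apply Lemma 4. ∎

**Proof of Theorem 4.** Here $K=k-1$. Put $J=240hb$. Since $N=n^8$ and $b\le64k^{4/h}$, it suffices to prove the bound in Lemma 4 for $\mathcal C=\mathcal C(o,k)$.

*Case 1: $K<16J^2t^2$.* Then $k<32J^2t^2$. Lemma 1, with a prior concentrated on one set, gives $\mu^*\ge1/(7Jt)$, which is enough.

*Case 2: $K\ge16J^2t^2$.* We first show that $\xi$ usually has a large support. Given the chosen children $\nu_i$ of a cell $\nu$, the cross terms in the expectation of $\|\xi_\nu\|^2$ are, by (8.2), at most
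$$\Big(\sum_i\|m_{\nu_i}\|\Big)^2\le4\Big(\sum_i\sqrt{\ell_{\nu_i}}\Big)^2\le4b\,\ell_\nu.$$
By induction, $\mathbb E\|\xi_\nu\|^2\le(1+4b(h-j))\ell_\nu$ for cells of order $j$. In particular, $\mathbb E\|\xi\|^2\le5hbK$.

Call a copy of $\xi$ *full* if its parse has no bad cell and $\|\xi\|^2\le40hbK$. By (8.1) and Markov's inequality, a copy is full with probability at least $3/4$. The entries of a full copy sum to $K$, so the Cauchy–Schwarz inequality gives
$$|\operatorname{supp}\xi|\ge\frac{K^2}{\|\xi\|^2}\ge\frac K{40hb}.$$

Now take $J$ independent copies $\xi^{(1)},\dots,\xi^{(J)}$. By Chebyshev's inequality, at least $J/2$ of them are full, except with probability $4/J\le1/8$. By (8.2),
$$\mathbb E\sum_{i<i'}\xi^{(i)}\cdot\xi^{(i')}\le2J^2t^2\le K/8,$$
so this sum is at most $K$, except with probability $1/8$.

When both events hold, the supports of the full copies have total size at least $3K$, and their pairwise intersections have total size at most $K$. Their union therefore has at least $2K\ge k$ vertices. Together with $o$, it is connected, by Proposition 3(i).

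Thus, with probability at least $3/4$, this set contains some $S\in\mathcal C(o,k)$, and $\mathbf 1_S\le e_o+X$. Lemma 4 completes the proof. ∎

**Proof of Corollary 1.** By Theorem 4,
$$\frac{\sqrt{h\log n}}{\Gamma(o,k)}\le Ch^2k^{4/h}\log n\cdot\mu^*(\mathcal C(o,k)).$$
So (1.1) implies the condition of Theorem 2. For trails, use Theorems 1 and 3 with $N=n^5$ and $b\le4k^{1/h}$. The statements about unions follow because $\mu^*$ is nondecreasing in the family. ∎

**Proof of Proposition 4.** *Lower bound.* Fix $q^2$ consecutive spine vertices. Choose $q$ of their teeth uniformly, and add the $q^2$ lowest non-spine vertices of each. Trim the result to a connected set of size $k$.

Two independent such sets overlap in at most $q^2(1+U)$ vertices, where $U$ is hypergeometric with mean one. Comparison with the binomial law (Hoeffding, 1963) gives $\mathbb Ee^{xU}\le\exp(e^x-1)$. For $x=\mu^2q^2\le1/4$, the second moment is at most $\exp(x+e^x-1)<2$, and Lemma 1 applies.

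*Upper bound.* A connected set of size $k$ either contains $q^2$ consecutive vertices of the spine or of a tooth, or lies in a $q^2\times q^2$ square resting on the spine. There are at most $3n$ such segments and squares. One of their normalized indicators has inner product at least $q$ with $\mathbf 1_S$. Scanning them gives $\mu^*\le C\sqrt{\log k}/q$.

*The scan statistic.* Plant $S=\{(1,j):2k\le j<3k\}$, and use the same noise under both hypotheses. Every member of $\mathcal C_k$ that meets $S$ is a segment of the first tooth. Under either hypothesis, the largest sum over these segments is at most $k/10+O_P(\sqrt{k\log k})$.

Next, take $p=\lceil2k/3\rceil$ consecutive spine vertices, and add the $k-p$ vertices with the largest observations among the $p$ directly above them. This set is connected and avoids $S$. By the law of large numbers, its sum is
$$\Big(\frac{2}{3\sqrt{2\pi}}+o_P(1)\Big)k,$$
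which exceeds $k/5$ with probability tending to one. The maximum is then attained away from $S$, and it takes the same value under both hypotheses. ∎
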